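\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}

\title[Determining nodes for the 2D Navier--Stokes system]
{On the sharp number of determining nodes and small scales
for the 2D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\footnotesize
{\bfseries Abstract.}
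We prove that the Jones--Titi bound for the number of determining nodes of the
space-periodic 2D Navier--Stokes equations, which is linear in the Grashof number
$G$, is sharp up to a power of $\log G$. For every set of nodes with mutual
distances at least $|\Omega|^{1/2}G^{-1/2}(\log G)^{C}$ we construct a
time-periodic force with Grashof number at most $G$ and two different
time-periodic solutions that agree at every node at all times. Hence the small
scale defined by determining nodes has the exponent $1/2$, and not Kraichnan's
exponent $1/3$.

\medskip
\textbf{Key words:} Navier--Stokes equations, determining nodes, dissipative
length scales, Nash iteration.

\medskip
\textbf{AMS subject classification:} 35Q30, 35B40, 35B60, 37L30.
\par}
\end{quote}

\section{Introduction}

Following the work of Foias and Prodi \cite{FP} on determining modes, Foias and
Temam \cite{FT} proved that the long time behavior of a solution of the 2D
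Navier--Stokes system
\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u+f,\qquad \operatorname{div}u=0,
\end{equation}
is fixed by its values at finitely many points. We take a square periodic domain
$\Omega$ and let $u(t)$, $f(t)$ belong to the space $H$ of solenoidal $L_2$ fields
with zero mean. The Grashof number is
$$
G=\frac{|\Omega|}{\nu^2}\limsup_{t\to\infty}\|f(t)\|_{L_2}.
$$
A finite set $X\subset\Omega$ is a set of \emph{determining nodes} if any two
solutions with $u(x,t)-v(x,t)\to0$ for all $x\in X$ satisfy
$\|u(t)-v(t)\|_{L_2}\to0$ as $t\to\infty$.

The best known bound is due to Jones and Titi \cite{JT}, and it allows the force to
depend on time. If $\Omega$ is divided into $N\ge cG$ equal squares, then every
choice of one node in each square is determining. Let $l_{dn}$ be the largest side
of the squares for which this conclusion holds for all forces with Grashof number
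at most $G$. Then
\begin{equation}\label{JT}
l_{dn}\ge c\,|\Omega|^{1/2}G^{-1/2}.
\end{equation}

Kraichnan's theory \cite{Kr} suggests a much larger length, namely
$l_K=(\nu^3/\chi)^{1/6}$, where $\chi$ is the mean rate of enstrophy dissipation
per unit area. The enstrophy inequality gives $\chi\le\nu^3G^2/|\Omega|^3$, so that
\begin{equation}\label{Kraichnan}
l_K\ge|\Omega|^{1/2}G^{-1/3}
\end{equation}
for every solution. The corresponding number $G^{2/3}$ of degrees of freedom agrees
with the bound $cG^{2/3}(1+\log G)^{1/3}$ for the dimension of the global attractor
\cite{CFT}, whose exponent is optimal \cite{Liu}.

The gap between \eqref{JT} and \eqref{Kraichnan} is discussed by Ilyin and Titi
\cite{IT07}. They note that Kukavica's bound \cite{Kuk} for the radius of
analyticity also has the exponent $1/2$. They show in \cite{IT06}, \cite{IT07} that
for the system with Rayleigh friction the bounds coming from the dimension, the
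nodes and the analyticity radius agree up to a logarithm. For \eqref{NS} the gap has
remained. Cheskidov and Dai \cite{CD} obtain $G^{2/3}$ determining modes for
solutions that are not intermittent, and leave open whether the bound of \cite{JT}
is attained by highly intermittent ones. Kalantarov, Kostianko and Zelik \cite{KKZ}
point out the lack of lower bounds in the theory of determining functionals. In
computations \cite{GOT} far fewer nodes suffice than the theory requires.

We show that \eqref{JT} cannot be improved, apart from a logarithmic factor:
\begin{equation}\label{main}
c\,\frac{|\Omega|^{1/2}}{G^{1/2}}\le l_{dn}\le
\frac{|\Omega|^{1/2}(\log G)^{C}}{G^{1/2}}\qquad\text{for large }G.
\end{equation}
More is true (Theorem~\ref{T:main}). For \emph{every} set of nodes whose mutual
distances exceed the right-hand side of \eqref{main}, there are two different
time-periodic solutions, with the same time-periodic force of Grashof number at most
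$G$, that coincide on this set at all times. The set may be a regular lattice. Thus
two flows can agree forever on a lattice that is finer than their Kraichnan lengths
by the factor $G^{1/6}$, up to a logarithm. The time dependence of the force is used
in the proof, and we do not settle the case of steady forces.

The two solutions have the form $u\pm\eta w$, where $w$ solves the equation
linearized about $u$. The flow $u$ is close to one large vortex. The perturbation
$w$ is sustained in a small core and decays outward like a Gaussian. The strain of
the vortex makes this decay possible, and the decay leaves room for a zero at each
node.

We assemble $w$ from exact waves on annuli, and cut off each wave where its
neighbor dominates. This pattern comes from the counterexamples to unique
continuation of H\"ormander \cite{H} and Meshkov \cite{M}. There the cutoff errors
are divided by the solution and become a coefficient of the equation. That is not
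possible here, since the only coefficient is the solenoidal field $u$. Instead we
remove the errors by adding fast travelling waves to $u$. They create a mean stress
proportional to $w$, which is the anisotropic kinetic alpha effect of Frisch, She
and Sulem \cite{FSS}. The correction is iterated in the manner of Nash \cite{N} and
of De Lellis and Sz\'ekelyhidi \cite{DS}. As in K\"all\'en's work \cite{Ka}, high
accuracy in each step is reached by adjusting the amplitudes.

In section~\ref{S:stress} we prove the local result on the removal of errors. The
waves are constructed in section~\ref{S:waves}, and \eqref{main} is proved in
section~\ref{S:main}.

\section{Removal of a residual stress}\label{S:stress}

From now on $\nu=1$. For stream functions $\psi,\phi$ we put $u=\nabla^\perp\psi$,
$w=\nabla^\perp\phi$, where $\nabla^\perp=(-\partial_2,\partial_1)$, and
$$
\cN(\psi,\phi)=(\partial_t-\Delta)\Delta\phi+u\cdot\nabla\Delta\phi
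+w\cdot\nabla\Delta\psi .
$$
If $\cN(\psi,\phi)=0$ on $\Omega$, then for every $\eta\in\mathbb R$ both fields
$u\pm\eta w$ solve \eqref{NS} with the same force
\begin{equation}\label{force}
f=P\bigl(\partial_tu+(u\cdot\nabla)u-\Delta u+\eta^2(w\cdot\nabla)w\bigr),
\end{equation}
where $P$ is the orthogonal projection onto $H$.

We identify vectors with complex numbers, keeping the dot for the Euclidean scalar
product, and write $z=x_1+ix_2=re^{i\theta}$, $\partial=(\partial_1-i\partial_2)/2$,
$\db=(\partial_1+i\partial_2)/2$. Then $u=2i\db\psi$, $\rot u=2\Im\partial u$ and
$(u\cdot\nabla)u=\partial(u^2)+\db|u|^2$. Hence, for real $\psi$ and $\phi$,
$$
\cN(\psi,\phi)=(\partial_t-\Delta)\Delta\phi+\cD(\db\psi\,\db\phi),
\qquad \cD\Sigma:=-16\Im\partial^2\Sigma .
$$
We call a complex function $\Sigma$ a \emph{stress}. For real functions $A,p$ let
$$
\cE_\psi(A,p)=\db^2\bigl(p-i(\partial_t-\Delta)A\bigr)+\db\psi\,\db\Delta A .
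$$
Since $\cD\db^2F=-\Delta^2\Im F$, we have
\begin{equation}\label{potential}
\cN(\psi,\Delta A)=\cD\,\cE_\psi(A,p).
\end{equation}
It follows that
$\cN(\psi+\psi^*,\phi+\Delta A)=\cN(\psi,\phi)-\cD\Sigma+\cD\Sigma^*$, where
\begin{equation}\label{newstress}
\Sigma^*=\Sigma+\cE_\psi(A,p)+\db\psi^*\,\db\phi+\db\psi^*\,\db\Delta A .
\end{equation}
Derivatives are measured pointwise by
$$
|g|_m=\max_{|a|+2b\le m}|\partial_x^a\partial_t^bg|.
$$

\begin{lemma}\label{L:step}
Let $K\subset\mathbb R^2$ be compact, $0<\delta\le1$, and let $\rho(x,t)>0$.
Suppose that $\psi,\phi,\Sigma$ are smooth, $\supp\Sigma\subset K\times\mathbb R$,
and that in the unit neighborhood of $K$, for all $t$ and $m$,
$$
|\nabla\psi|_m\le c_m,\quad |\nabla\phi|_m\le c_m\rho,\quad
|\Sigma|_m\le c_m\delta\rho,\quad |\nabla\phi|\ge\rho/2 .
$$
Then for every integer $n\ge2$ and $0<h\le1$ there are smooth real $\psi^*,A,p$,
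supported in this neighborhood, such that
\begin{gather*}
|\psi^*|_m\le C\delta^{1/2}h^{-m},\qquad
|\Delta A|_m\le C\rho\,\delta^{1/2}h^{1-m},\\
|\Sigma^*|_m\le C\rho\,(\delta^{1/2}h^n+\delta^{3/2})h^{-1-m}.
\end{gather*}
Here $C$ depends only on $m$, $n$ and the sequence $c_0,c_1,\dots$. If the data are
$T$-periodic in time and $Th^{-2}\in2\pi\mathbb Z$, then $\psi^*,A,p$ are
$T$-periodic.
\end{lemma}

\begin{proof}
\emph{Oscillating stresses.} Let $\vartheta=h^{-1}k\cdot x+h^{-2}\tau t$ with
$k\ne0$, and let $Y=Y_+e^{i\vartheta}+Y_-e^{-i\vartheta}$. Define $p_0,a_0$ by
$$
p_0-i(|k|^2+i\tau)a_0=4Y_+/k^2,\qquad
p_0+i(|k|^2+i\tau)a_0=\overline{4Y_-/k^2},
$$
where $k^2$ is the complex square. Put $p=2h^2\Re(p_0e^{i\vartheta})$ and
$A=2h^4\Re(a_0e^{i\vartheta})$. Then $\cE_\psi(A,p)+Y$ has the same form as $Y$. Its
amplitudes are sums of terms $h^l$, $l\ge1$, times expressions that are linear in
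$Y_\pm$ and contain at most $l$ derivatives of them. Repeating this $n$ times we
obtain $A,p$ for which the amplitudes of $\cE_\psi(A,p)+Y$ are smaller than those of
$Y$ by the factor $h^n$. We say that $(A,p)$ \emph{cancels} $Y$. In the amplitude of
$A$, the coefficient of $h^{4+l}$ contains at most $l$ derivatives of $Y_\pm$.

\emph{The mean stress.} Let $e_a=e^{i\pi a/3}$ for $a=1,2,3$. We use six phases
$\vartheta_a$, with
$$
(k_a,\tau_a)=(e_a,1),\qquad (k_{a+3},\tau_{a+3})=(2e_a,-4),\qquad a=1,2,3,
$$
and set $\psi^*=2\delta^{1/2}\sum_{a=1}^6B_a\cos\vartheta_a$. The real amplitudes
$B_a(x,t)$ are chosen below. Let $(A_1,p_1)$ cancel $\db\psi^*\db\phi$, phase by
phase. As $\db\phi=w/2i$, the formulas above show that the coefficient of
$e^{i\vartheta_a}$ in $\Delta A_1$ is, to leading order,
$$
-\delta^{1/2}\,\frac{ih\,(w\cdot k_a)B_a}{|k_a|^2+i\tau_a}.
$$
The product $\db\psi^*\db\Delta A_1$ consists of terms with phases
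$\pm\vartheta_a\pm\vartheta_b$. Because $k_a\ne\pm k_b$ for $a\ne b$, each of these
phases either has a nonzero wave vector or vanishes identically. Let $(A_2,p_2)$
cancel the terms of the first kind. The terms of the second kind have the sum
$$
\delta h^{-1}\sum_{l\ge0}h^lQ_l(B,B).
$$
This sum is finite, and $Q_l$ is a bilinear differential expression with at most $l$
derivatives in total on its two arguments. Its coefficients are linear in
$\nabla\phi$ and its derivatives, and polynomial in $\nabla\psi$ and its
derivatives. The leading term is
\begin{align*}
Q_0(B,B)&=-\sum_{a=1}^6\frac{k_a^2\,\tau_a(w\cdot k_a)B_a^2}{2(|k_a|^4+\tau_a^2)}\\
&=\frac14\sum_{a=1}^3e_a^2\,(w\cdot e_a)\,(2B_{a+3}^2-B_a^2).
\end{align*}

\emph{The amplitudes.} We want
\begin{equation}\label{amplitudes}
\sum_lh^lQ_l(B,B)+h\Sigma/\delta=O(h^n\rho),
\end{equation}
together with all derivatives. Choose a cutoff $\chi(x)$ that equals $1$ on $K$, is
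supported in the unit neighborhood of $K$, and has universally bounded derivatives.
We look for $B$ in the form
$$
B=\sum_{l=0}^{n-1}h^l\chi^{n-l}b^{(l)},\qquad
b^{(0)}=(\sqrt2,\sqrt2,\sqrt2,1,1,1),
$$
where the last three components of $b^{(l)}$ vanish for $l\ge1$. The coefficient of
$h^0$ in \eqref{amplitudes} is then zero. For $1\le l<n$ the coefficient of $h^l$ is
$$
\chi^{2n-l}\Bigl(-\frac1{\sqrt2}\sum_{a=1}^3e_a^2(w\cdot e_a)b^{(l)}_a+g_l\Bigr),
$$
where $g_l$ is smooth and depends only on the data and on $b^{(0)},\dots,b^{(l-1)}$.
Indeed, each derivative uses up at most one factor of $\chi$, and $\chi=1$ on the
support of $\Sigma$.

Since $w\ne0$, at least two of the numbers $w\cdot e_a$ are nonzero. Any two of the
$e_a^2$ are independent over $\mathbb R$. So the map
$b\mapsto\sum_{a\le3} e_a^2(w\cdot e_a)b_a$ from $\mathbb R^3$ to $\mathbb C$ is
onto. Its right inverse of least norm is smooth in $w\ne0$ and homogeneous of degree
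$-1$. Using it we make the bracket vanish. By induction, all derivatives of $g_l$ are
$O(\rho)$ and all derivatives of $b^{(l)}$ are $O(1)$. This proves
\eqref{amplitudes}.

Put $A=A_1+A_2$ and $p=p_1+p_2$. The amplitudes of $A_1$ and $A_2$ are
$O(\rho\delta^{1/2}h^3)$ and $O(\rho\delta h^3)$. What remains in \eqref{newstress}
is the errors of the two cancellations and of \eqref{amplitudes}, of size
$O(\rho\delta^{1/2}h^{n-1})$, and the term
$\db\psi^*\db\Delta A_2=O(\rho\delta^{3/2}h^{-1})$. A space derivative costs
$h^{-1}$ and a time derivative costs $h^{-2}$. Periodicity is clear, since the
$\tau_a$ are integers.
\end{proof}

We now iterate this step to remove the stress completely.

\begin{lemma}\label{L:remove}
There is an absolute constant $\delta_*>0$ with the following property. Let
$M\ge1$ and $0<\delta\le\delta_*$. Let $U\subset\mathbb R^2$ be bounded and open,
and let $K\subset U$ be compact with $\dist(K,\partial U)\ge1/M$. Let
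$\psi,\phi,\Sigma$ be smooth on $U\times\mathbb R$ and $2\pi$-periodic in time, with
$\supp\Sigma\subset K\times\mathbb R$. Suppose that $\nabla\phi\ne0$ and that for
$0\le m\le1600$
\begin{equation}\label{hyp}
|\nabla\psi|_m\le M^{m+1},\quad |\nabla\phi|_m\le M^m|\nabla\phi|,\quad
|\Sigma|_m\le\delta M^{m+1}|\nabla\phi| .
\end{equation}
Then there are real functions $\psi^*,\phi^*$, $2\pi$-periodic in time and compactly
supported in $U$, such that
$$
\cN(\psi+\psi^*,\phi+\phi^*)=\cN(\psi,\phi)-\cD\Sigma,\qquad
|\nabla\psi^*|_6\le M^7\delta^{1/4}.
$$
The derivatives entering $|\nabla\psi^*|_6$ and $|\nabla\phi^*|_6$ are continuous.
\end{lemma}

\begin{proof}
After the change of variables $x\to Mx$, $t\to M^2t$, under which $\Sigma$ is
divided by $M^2$, we may take $M=1$. The period is then at least $2\pi$. The weight
$\rho=|\nabla\phi|$ satisfies $|\nabla\rho|+|\partial_t\rho|\le C\rho$. Put
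$$
\delta_q=\delta^{(5/4)^q},\qquad\lambda_q=\delta_q^{-1/100},\qquad
\ell_q=\lambda_q^{-9/8}.
$$
Starting from $(\psi_0,\phi_0,\Sigma_0)=(\psi,\phi,\Sigma)$, we construct smooth
periodic $\psi_q,\phi_q,\Sigma_q$ such that
\begin{gather}
\cN(\psi_q,\phi_q)=\cN(\psi,\phi)-\cD\Sigma+\cD\Sigma_q,\qquad
|\Sigma_q|\le\delta_q\rho,\label{ind1}\\
|\nabla\psi_q|_m,\ \rho^{-1}|\nabla\phi_q|_m,\ \rho^{-1}|\Sigma_q|_m
\le\lambda_q^m,\qquad 1\le m\le1600,\label{ind2}\\
|\nabla(\psi_q-\psi)|_6,\ \rho^{-1}|\nabla(\phi_q-\phi)|_6
\le\sum_{q'<q}\delta_{q'}^{1/3}.\label{ind3}
\end{gather}
The functions $\psi_q-\psi$, $\phi_q-\phi$ and $\Sigma_q$ will be supported within
distance $2\sum_{q'<q}\ell_{q'}$ of $K$. If $\delta_*$ is small, this distance is
less than $1/4$ and the sum in \eqref{ind3} is less than $\delta^{1/4}\le1/4$.

Write $\ell=\ell_q$. Mollify $\psi_q,\phi_q,\Sigma_q$ at the scale $\ell$ in space
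and $\ell^2$ in time. Use a product of one-dimensional kernels supported in
$[-1/2,1/2]$ whose moments of orders $1,\dots,1600$ vanish, and denote the results
by $\psi^\ell,\phi^\ell,\Sigma^\ell$. By \eqref{ind2} and Taylor's formula,
\begin{equation}\label{moll}
\rho|\nabla(\psi_q-\psi^\ell)|+|\nabla(\phi_q-\phi^\ell)|+|\Sigma_q-\Sigma^\ell|
\le C\rho(\ell\lambda_q)^{1600}=C\rho\delta_q^2 .
\end{equation}
In particular $|\nabla\phi^\ell|\ge\rho/2$. In the variables $x/\ell$, $t/\ell^2$
the functions $\psi^\ell,\phi^\ell,\ell^2\Sigma^\ell$ satisfy the hypotheses of
Lemma~\ref{L:step}, with the weight $\ell\rho$, with $\delta_q$ in place of
$\delta$, and with absolute constants $c_m$. We apply that lemma with $n=1600$ and
with an $h\in[\lambda_q^{-1/16}/2,\lambda_q^{-1/16}]$ that preserves periodicity.
Then
$$
h^n\le\delta_q,\qquad
\Lambda:=(\ell h)^{-1}\le2\lambda_q^{19/16}\le\delta_q^{-1/50}.
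$$
In the original variables the resulting functions satisfy
$$
|\nabla\psi^*|_m+\rho^{-1}|\nabla\Delta A|_m\le C\delta_q^{1/2}\Lambda^{m+1},\qquad
|\Sigma^*|_m\le C\rho\,\delta_q^{3/2}\Lambda^{m+1}.
$$
Set $\psi_{q+1}=\psi_q+\psi^*$, $\phi_{q+1}=\phi_q+\Delta A$ and
$$
\Sigma_{q+1}=\Sigma^*+(\Sigma_q-\Sigma^\ell)+\db\psi^*\,\db(\phi_q-\phi^\ell)
+\db(\psi_q-\psi^\ell)\,\db\Delta A .
$$
The identity in \eqref{ind1} follows from \eqref{newstress}. By \eqref{moll},
$|\Sigma_{q+1}|\le C\rho\delta_q^{3/2-1/50}\le\delta_{q+1}\rho$. Since
$\delta_q^{1/2}\Lambda\le1$ and $\lambda_q\le\Lambda$, the quantities in
\eqref{ind2} at the step $q+1$ are at most $C\Lambda^m\le\lambda_{q+1}^m$. Finally,
$C\delta_q^{1/2}\Lambda^7\le\delta_q^{1/3}$, which gives \eqref{ind3}. All constants
here are absolute and are absorbed by taking $\delta_*$ small.

The last bound shows that $\nabla\psi_q$ and $\nabla\phi_q$ converge uniformly with
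the derivatives entering $|\cdot|_6$. Since $\Sigma_q\to0$ uniformly, we can pass to
the limit in \eqref{ind1}.
\end{proof}

\begin{remark}\label{R:large}
The stress need not be small. If \eqref{hyp} holds with $\delta=1$, then it holds
with $\delta_*$ and $M/\delta_*$ in place of $\delta$ and $M$. In this case the
lemma gives $|\nabla\psi^*|_6\le CM^7$.
\end{remark}

\section{Waves in a vortex}\label{S:waves}

Let $L$ be a large integer and $\Omega=\mathbb C/L\mathbb Z[i]$. The constants $c$,
$C$, $C_m$ and those in $O(\cdot)$ do not depend on $L$ or on the nodes. Put
$$
s=(\log L)^2,\qquad j_0=\lceil s^{10}\rceil,\qquad R=\lfloor L/8\rfloor .
$$
Let $X\subset\Omega$ be a set with mutual distances at least $s^{11}$. We place the
origin at distance at least $s^{11}/2$ from $X$. Then the disc $r\le j_0+2$ contains
no nodes.

Choose a smooth function $S(r)$ with $0\le S\le256s$ and $|S^{(m)}|\le C_msL^{-m}$,
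such that $S=256s$ for $r\le R/4$ and $S=0$ for $r\ge R/2$. The vortex has the
radial stream function $\psi_0$ with $\psi_0'=r\Gamma(r)$, where
\begin{equation}\label{Gamma}
\Gamma(r)=-\int_r^\infty\frac{S(r')}{r'}\,dr'\qquad\text{for }r\ge2 .
\end{equation}
The angular velocity $\Gamma$ is defined for $r<2$ in section~\ref{S:main}. The
function $\psi_0$ is constant for $r\ge R/2$, so it is defined on $\Omega$. For
$r\ge2$ the vorticity $\omega_0=2\Gamma+S$ satisfies $|\omega_0'|\le Cs/r$.

The perturbation will have the decay rate $k$ and the envelope $E$ given by
$$
k(r)=\frac1r\int_0^r\Bigl(\frac{S(r')}8-s\Bigr)r'\,dr',\qquad
E(r)=\exp\Bigl(-\int_0^rk\Bigr).
$$
For $0<r\le R+3$ we have
\begin{equation}\label{k}
sr/3\le k(r)\le16sr,\qquad k'=S/8-s-k/r .
\end{equation}

Let $\sigma$ be the Weierstrass sigma function of the lattice $\mathbb Z[i]$. It is
entire, with simple zeros at the lattice points, and $\sigma'(0)=1$. The function
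$|\sigma(z)|e^{-\pi|z|^2/2}$ is $\mathbb Z[i]$-periodic, and
$\sigma(z)/\sigma(z/L)^{L^2}$ is $L\mathbb Z[i]$-periodic. Both facts follow from
the quasi-periodicity of $\sigma$ \cite[Ch.~20]{WW}. Extend $X$ periodically to
$\mathbb C$, and assign to each $y\in X$, periodically, a nearest point
$c_y\in\mathbb Z[i]$. The function
$$
Z(z)=\sigma(z)^4\prod_{y\in X}\Bigl(1-\frac{(y-c_y)^4}{(z-c_y)^4}\Bigr)
$$
is entire, and its zero set $\cZ$ contains $X$. A disc of radius $1/4$ contains at
most five points of $\cZ$. Since $\sum_y|z-c_y|^{-4}$ converges,
\begin{equation}\label{Z}
|Z(z)|\le Ce^{2\pi|z|^2},\qquad
|Z(z)|\ge c_\ve e^{2\pi|z|^2}\quad\text{if }\dist(z,\cZ)\ge\ve .
\end{equation}

By a \emph{wave centered at $j$} we mean a smooth real function $\phi_j$ on the
annulus $|r-j|\le2$, $2\pi$-periodic in time, together with a profile $E_j(r)>0$,
such that:
\begin{enumerate}
\item[(a)] $c\,e^{-C_*s(r-j)^2}\le E_j(r)/E(r)\le Ce^{-s(r-j)^2/4}$, with an
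absolute constant $C_*$;
\item[(b)] $\phi_j=\Delta A_j$ and $\cE_{\psi_0}(A_j,p_j)=0$, where $A_j,p_j$ are
real, periodic in time, and $|A_j|_m+|p_j|_m\le L^{C_m}E_j$ for every $m$;
\item[(c)] $\nabla\phi_j=0$ at all nodes in the annulus, for all $t$;
\item[(d)] for each fixed $\ve>0$ and all $L\ge L_0(\ve)$ we have
$|\nabla\phi_j|\ge E_j$ wherever $\dist(x,\cZ)\ge\ve$.
\end{enumerate}

Fix an integer $j$ with $j_0\le j\le R$. Write $k_j=k(j)$ and
$v=j|\Gamma(j)|/k_j$, so that $v\le Cs^{1/2}$. Let $(\alpha,\beta)=(3/5,4/5)$ if
$v\ge2$, and $(\alpha,\beta)=(4/5,3/5)$ if $v<2$. Put
$$
\mu=\frac{2\alpha-iv}{2(1+i\beta)},\qquad
\mu_1=\mu-\frac{1+i\beta}\alpha=-\frac{i(\alpha v+4\beta)}{2\alpha(1+i\beta)} .
$$
Since $\Re\mu=(2\alpha-\beta v)/(2+2\beta^2)$, the choice of $\alpha,\beta$ gives
\begin{equation}\label{mu}
|\Re\mu|\ge c(1+|\mu|),\qquad|\mu_1|\ge c,\qquad|\mu|+|\mu_1|\le Cs^{1/2}.
\end{equation}
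Let $n$ be an integer nearest to $\alpha k_jj$, let $\tau$ be an integer nearest to
$2\beta k_j^2-n\Gamma(j)$, and let $J=\lfloor j/s\rfloor$. For $|l|\le J$ define
$\kappa_l(r)$ by
$$
\kappa_l^2=\frac{(n+l)^2}{r^2}+i\bigl(\tau+(n+l)\Gamma(r)\bigr),\qquad
\Re\kappa_l>0 .
$$
By \eqref{k} we have $s/k_j\le3/j$. Using this and $r\Gamma'=S$, we find for
$|r-j|\le2$
\begin{equation}\label{kappa}
\begin{gathered}
\kappa_0(j)=k_j(1+i\beta)+O(1/j),\qquad
\kappa_l(r)=k_j\bigl(1+i\beta+O(1/j)\bigr),\\
\kappa_l(r)=\kappa_0(r)+\mu l/j+O(1/j).
\end{gathered}
\end{equation}
The last relation comes from dividing
$\kappa_l^2-\kappa_0^2=(l/j)\bigl(k_j(2\alpha-iv)+O(s)\bigr)$ by
$\kappa_l+\kappa_0$.

\begin{lemma}\label{L:mode}
For $|l|\le J$ there is a function $\Phi_l$ on $[j-2,j+2]$ with $\Phi_l(j)=E(j)$
such that $\phi=\Phi_l(r)e^{i((n+l)\theta+\tau t)}$ solves $\cN(\psi_0,\phi)=0$ and
\begin{equation}\label{logder}
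\Phi_l'/\Phi_l=-\kappa_l+O(1/j),\qquad|\Phi_l^{(m)}|\le C_mk_j^m|\Phi_l| .
\end{equation}
The profile $E_j=|\Phi_0|$ has property {\rm(a)}.
\end{lemma}

\begin{proof}
Write $n'=n+l$, and let $\Xi$ be the amplitude of $\Delta\phi$. The equation reads
$$
\Phi''+\frac{\Phi'}r-\frac{n'^2}{r^2}\Phi=\Xi,\qquad
\Xi''+\frac{\Xi'}r=\kappa_l^2\,\Xi-\frac{in'}r\,\omega_0'\Phi .
$$
For $Y=(\Phi,\Phi'/k_j,\Xi/k_j^2,\Xi'/k_j^3)$ it becomes
$$
Y'=k_j\begin{pmatrix}0&1&0&0\\ a^2&0&1&0\\0&0&0&1\\0&0&b^2&0\end{pmatrix}Y
+O(1/j)Y,\qquad a=\frac{n'}{rk_j},\quad b=\frac{\kappa_l}{k_j}.
$$
Here $a=\alpha+O(1/j)$, $b=1+i\beta+O(1/j)$ and $|a'|+|b'|\le C/j$. The eigenvalues
$\pm a,\pm b$ are uniformly separated. In a basis of eigenvectors the system is
therefore diagonal up to $O(1/j)$.

Integrate inward from $r=j+2$, starting with the eigenvector
$(1,-b,b^2-a^2,-b(b^2-a^2))$ of the eigenvalue $-b$. In this direction its growth
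rate exceeds the other three by at least $k_j/10$. Let $\varrho$ be the ratio of the
norm of the other three components to the modulus of this one. Then
$$
-\varrho'\le-k_j\varrho/10+C(1+\varrho)^2/j,\qquad\varrho(j+2)=0,
$$
so $\varrho\le C/(jk_j)$. This gives the first relation in \eqref{logder} and
$|Y|\le C|\Phi|$. The second relation follows by differentiating the system. We
normalize the solution at $r=j$.

Differentiating $\kappa_0^2$ and using $\alpha\beta=12/25$, we obtain
$$
\Re\kappa_0'=\frac{\alpha\beta S/2-\alpha^2k/r}{1+\beta^2}+O(s/j)
\ge\frac S8-\frac kr-O(s/j).
$$
By \eqref{k}, $s/2\le(\Re\kappa_0-k)'\le Cs$, while $\Re\kappa_0-k=O(1/j)$ at $r=j$.
As $(\log(E_j/E))'=-(\Re\kappa_0-k)+O(1/j)$, property (a) follows.
\end{proof}

\begin{lemma}\label{L:wave}
For $j_0\le j\le R$ there is a wave centered at $j$. For $j=j_0$ it is the single
mode $\Re(\Phi_0e^{i(n\theta+\tau t)})$.
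\end{lemma}

\begin{proof}
On the annulus we introduce the complex coordinate
$$
\zeta=J\theta+i\mu\,\frac Jj\,(r-j)\in\mathbb C/2\pi J\mathbb Z .
$$
By \eqref{mu}, $|\Im\zeta|\le Cs^{-1/2}$ and
$|\zeta(x)-\zeta(x')|\ge c|x-x'|/s$, where distances in $\zeta$ are taken modulo
$2\pi J$. In particular, the images $\zeta_y$ of the nodes $y$ in the annulus are
$cs^{10}$-separated.

To a trigonometric polynomial $F(\zeta)=\sum_{|l|<J}F_le^{il\zeta/J}$ we associate
$$
\Psi=\sum_lF_l\Phi_l(r)e^{i(n+l)\theta},\qquad\Psi_0=\Phi_0(r)e^{in\theta}.
$$
By \eqref{kappa} and \eqref{logder},
$$
\frac{\Phi_le^{il\theta}}{\Phi_0}=e^{il\zeta/J}\bigl(1+O(1/j)\bigr),\qquad
\frac{\Phi_l'}{\Phi_l}-\frac{n+l}n\,\frac{\Phi_0'}{\Phi_0}
=-\frac{\mu_1l}j+O(1/j).
$$
Let $\|F\|$ be the maximum of $|F|$ on the real axis. Parseval's identity gives
$j^{-1}\sum|F_l|\le Cj^{-1/2}\|F\|\le Cs^{-5}\|F\|$. Therefore
\begin{align}
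\partial_r\Psi/\Psi_0&=-(1+i\beta)k_j\bigl(F(\zeta)+O(s^{-5}\|F\|)\bigr),
\label{dr}\\
r^{-1}\partial_\theta\Psi/\Psi_0&=i\alpha k_j\bigl(F(\zeta)+O(s^{-5}\|F\|)\bigr),
\label{dth}\\
\Bigl(\partial_r\Psi-\frac{\Phi_0'}{in\Phi_0}\partial_\theta\Psi\Bigr)\Big/\Psi_0
&=\frac{i\mu_1J}j\bigl(F'(\zeta)+O(s^{-4}\|F\|)\bigr).\label{mixed}
\end{align}

We use the Fej\'er kernel
$Q(\zeta)=\bigl(\sin(\zeta/2)/(J\sin(\zeta/2J))\bigr)^2$. It satisfies $Q(0)=1$,
$Q'(0)=0$ and $Q''(0)=-(1-J^{-2})/6$. In the strip $|\Im\zeta|\le Cs^{-1/2}$,
$$
|Q|+|Q'|+|Q''|\le C(1+|\zeta|)^{-2},\qquad|1-Q|\ge c\min(1,|\zeta|^2).
$$
The second bound follows from Taylor's formula near $0$. Elsewhere it holds because
$Q\le1-c$ on the real axis and the strip is thin. Take
$$
F(\zeta)=1-\sum_y\bigl(a_yQ(\zeta-\zeta_y)+b_yQ'(\zeta-\zeta_y)\bigr).
$$
Then $\|F\|\le C(1+\max_y(|a_y|+|b_y|))$. The condition $\nabla\Psi(y)=0$ means that
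\eqref{dth} and \eqref{mixed} vanish at $y$. These conditions form a square linear
system
$$
a_y=1+\dots,\qquad Q''(0)b_y=0+\dots,
$$
where the dots stand for affine functions of $(a,b)$ bounded by
$Cs^{-4}(1+\max_y(|a_y|+|b_y|))$. It has a solution with $a_y=1+O(s^{-4})$ and
$b_y=O(s^{-4})$. If the annulus contains no nodes, as for $j=j_0$, we take $F=1$.

Put $\phi_j=\Re(e^{i\tau t}\Psi)$ and $E_j=|\Phi_0|$. Then (a) and (c) hold. We have
$F=1-Q(\zeta-\zeta_y)+O(s^{-4})$, where $\zeta_y$ is the image nearest to $\zeta$.
So $|F|\ge c\ve^2s^{-2}$ at distance at least $\ve$ from $X$. The real-linear map
$\xi\mapsto(\Re((1+i\beta)\xi),\Re(i\alpha\xi))$ is invertible. Hence \eqref{dr} and
\eqref{dth} give $|\nabla\phi_j|\ge c\ve^2s^{-2}k_jE_j$ at such points, and this
implies (d).

It suffices to check (b) for each mode, since $|\Phi_l|\le CE_j$ and
$\sum|F_l|\le L$. With $n'=n+l$, the function
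$$
A^{(l)}(r)=\int_r^{j+2}\frac{r'}{2n'}
\bigl((r'/r)^{n'}-(r/r')^{n'}\bigr)\Phi_l(r')\,dr'
$$
satisfies $\Delta(A^{(l)}e^{in'\theta})=\Phi_le^{in'\theta}$. Its derivatives obey
the required bounds, because $r^{n'}|\Phi_l|$ is decreasing. Let
$A=\Re(F_lA^{(l)}e^{i(n'\theta+\tau t)})$ and $\Sigma=\cE_{\psi_0}(A,0)$. By
\eqref{potential}, $\Im\partial^2\Sigma=0$. We now take three primitives.

First, $\partial\Sigma$ is irrotational, so $\partial\Sigma=\db q$ with $q$ real.
Next, the form $\Sigma\,d\bar z+q\,dz$ is closed, so $\Sigma=\db g$ and
$q=\partial g$ for some $g$. Finally, $\Im\partial g=0$, so $g=-\db p$ with $p$
real. Then $\cE_{\psi_0}(A,p)=0$. The angular derivatives of $q,g,p$ contain only
the harmonics $\pm n'$ and $1\pm n'$, none of which is zero. Each primitive is
therefore single-valued, and is found on every circle by dividing by these integers.
This gives the bounds for $p$.
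\end{proof}

Outside the vortex we use an elliptic function.

\begin{lemma}\label{L:outer}
There is a time-independent harmonic function on $\Omega\setminus\{0\}$ whose
gradient vanishes on $X$ and whose restriction $\phi_{R+1}$ to the annulus
$|r-R-1|\le2$ is a wave centered at $R+1$.
\end{lemma}

\begin{proof}
Let $N=L^2$. For an integer $N_1$ put
$$
E_{R+1}(r)=c_0\,e^{6\pi r^2}r^{-3(N_1+4N)}.
$$
Choose $N_1$ so that $(\log E_{R+1})'=-k+O(1/R)$ at $r=R+1$, and choose $c_0$ so
that $E_{R+1}=E$ there. By \eqref{k}, $csN\le N_1\le CsN$. Since $S=0$ on the
annulus, $(\log(E/E_{R+1}))''=s+O(1)$ there. This proves (a).

The entire function $g(\zeta)=(\sigma(\zeta)/\zeta)^{4N}$ satisfies $|g|\le e^{CN}$
for $|\zeta|\le1$ and $|g|\ge e^{-CN}$ for $|\zeta|\le1/4$. Let $g_1$ be its Taylor
polynomial of degree $C'N$, where $C'$ is a large absolute integer. Then
$|g_1/g-1|\le e^{-N}$ for $|\zeta|\le1/4$, and
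$|g_1(\zeta)|\le e^{CN}\max(1,|\zeta|)^{C'N}$ everywhere. The series
$$
\Pi(\zeta)=\sum_{\gamma\in\mathbb Z[i]}g_1(\zeta-\gamma)(\zeta-\gamma)^{-N_1}
$$
defines an elliptic function. For $|\zeta|\le1/4$ the terms with $\gamma\ne0$ add up
to at most $e^{CN}(4/3)^{N_1}$, while the term $\gamma=0$ has modulus at least
$e^{-CN}4^{N_1}$. Since $N_1\ge csN$, it follows that
$\Pi=g(\zeta)\zeta^{-N_1}(1+O(e^{-N}))$ in this disc.

The function $W(z)=Z(z)\,\sigma(z/L)^{-4N}\Pi(z/L)$ is meromorphic on $\Omega$. It
has a pole only at $0$, it vanishes on $X$, and
$$
W(z)=Z(z)\,(z/L)^{-N_1-4N}\bigl(1+O(e^{-N})\bigr),\qquad0<|z|\le L/4 .
$$
Let $V$ be the constant multiple of $W^3$ for which
$|V|=E_{R+1}|Z|^3e^{-6\pi r^2}(1+O(e^{-N}))$. The required function is $\Re V'$. Its
gradient has modulus $|V''|$ and vanishes on $X$, where $V$ has zeros of order at
least three.

On the annulus $\psi_0$ is constant, and (b) holds with
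$A_{R+1}=\frac14\Re(\bar zV)$ and $p_{R+1}=-\Im V'$. The bounds follow from
\eqref{Z} and Cauchy's inequalities on discs of radius $L^{-2}$. To prove (d), apply
Cauchy's inequalities to $z\mapsto e^{-4\pi\bar z_0(z-z_0)}Z(z)$. By \eqref{Z} they
give $Z'/Z=4\pi\bar z+O_\ve(1)$ and $(Z'/Z)'=O_\ve(1)$ at distance at least $\ve$
from $\cZ$. At such points of the annulus $|V'/V|=k+O_\ve(s)$ and
$(V'/V)'=O_\ve(s)$. Hence $|V''|\ge c_\ve k^2E_{R+1}\ge E_{R+1}$.
\end{proof}

\section{Sharp bounds}\label{S:main}

We can now prove the main result.

\begin{theorem}\label{T:main}
There are absolute constants $C_0$ and $G_0$ with the following property. Let
$\Omega$ be a square periodic domain, $\nu>0$ and $G\ge G_0$. Let $X\subset\Omega$
be any set whose points have mutual distances at least
$$
|\Omega|^{1/2}\,G^{-1/2}(\log G)^{C_0}.
$$
Then there are a time-periodic force $f\in C^1(\mathbb R;H)$ with
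$\sup_t\|f(t)\|_{L_2}\le\nu^2G/|\Omega|$ and two classical time-periodic solutions
$u^+,u^-$ of \eqref{NS} such that $u^+(t)\ne u^-(t)$ for all $t$, and
$$
u^+(x,t)=u^-(x,t)\qquad\text{for all }x\in X,\ t\in\mathbb R .
$$
In particular $X$ is not determining, and \eqref{main} holds.
\end{theorem}

\begin{proof}
We work in the setting of section~\ref{S:waves} and rescale at the end.

\emph{Step 1: joining the waves.} Fix $0<\ve_0\le1/10$ with $C_*\ve_0^2\le1/20$,
and let $\ve=\ve_0/100$. Consider the union of the closed discs of radius $4\ve$
centered at the points of $\cZ$. Each of its components consists of at most five
discs. For $j_0\le j\le R+1$, add to the disc $r\le j$ all the components that meet
it. Let $\chi_j$ be the indicator function of the complement of this set, mollified
at the scale $\ve$.

The function $\chi_j$ equals $0$ for $r\le j-\ve_0$ and $1$ for $r\ge j+\ve_0$. It
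is constant, equal to $0$ or $1$, near each node. Its gradient is supported in
$$
U_j=\{|r-j|<\ve_0,\ \dist(x,\cZ)>\ve\},
$$
at distance at least $\ve$ from $\partial U_j$. Put $\chi_{j_0-1}=1$ and
$\chi_{R+2}=0$, and define
$$
\phi=\sum_{j=j_0}^{R+1}\Delta\bigl(\chi_{j-1}(1-\chi_{j+1})A_j\bigr)
\qquad\text{for }j_0-1\le r\le R+2 .
$$
Outside the disc $r\le R+2$ let $\phi$ be the harmonic function of
Lemma~\ref{L:outer}. Then $\nabla\phi=0$ on $X$ for all $t$, by (c).

By \eqref{potential} and (b), in the region $r\ge j_0-1$ we have
$\cN(\psi_0,\phi)=\sum_j\cD\Sigma_j$, where $\Sigma_j$ is supported in
$\supp\nabla\chi_j$. In $U_j$ it is given by
$$
\Sigma_j=\cE_{\psi_0}\bigl((1-\chi_j)A_{j-1}+\chi_jA_{j+1},\
(1-\chi_j)p_{j-1}+\chi_jp_{j+1}\bigr),
$$
where terms with an index outside $[j_0,R+1]$ are omitted. In $U_j$, property (a)
gives $E_j\ge ce^{-s/20}E$ and $E_{j\pm1}\le Ce^{-s/5}E$. Hence
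$$
|\Sigma_j|_m+|\nabla(\phi-\phi_j)|_m\le L^{C_m}e^{-3s/20}E_j .
$$
Since $s=(\log L)^2$, property (d) gives $|\nabla\phi|\ge E_j/2$ in $U_j$. Thus
\eqref{hyp} holds for $\psi_0,\phi,\Sigma_j$ in $U_j$, with $M=L^C$ and
$\delta=e^{-s/10}$.

\emph{Step 2: the core.} Let $n,\tau,\Phi_0$ be those of the wave centered at
$j_0$. They do not depend on the values of $\Gamma$ for $r<2$, and
$n+\tau+k_{j_0}\le s^C$. Put $\Gamma=-\tau/n$ for $r\le1$, and join this constant to
\eqref{Gamma} on $[1,2]$ by a fixed cutoff. Write $\vartheta=n\theta+\tau t$.

For $r\le1$ the function $r^n(1-r^2)e^{i\vartheta}$ is biharmonic and rotates with
the fluid, so it solves $\cN(\psi_0,\cdot)=0$. Its radial logarithmic derivative
$n/r-2r/(1-r^2)$ is at most $-1$ for $1-\frac3{4n}\le r\le1-\frac1{4n}$. Also
$\Re(\Phi_0'/\Phi_0)\le-1$ on $[j_0-2,j_0]$. We join each of these two logarithmic
derivatives to the constant $-1$ by a convex combination with a cutoff, and
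integrate. This yields a function $\Phi$ with the following properties. It is a
nonzero multiple of $r^n(1-r^2)$ for $r\le1-\frac1{2n}$, and it equals $\Phi_0$ for
$r\ge j_0-1$. In the annulus
$$
U_0=\Bigl\{1-\frac3{4n}<r<j_0-\frac12\Bigr\}
$$
it satisfies $\Re(\Phi'/\Phi)\le-1$ and $|\Phi^{(m)}|\le s^{C_m}|\Phi|$.

We extend $\phi$ to $r\le j_0-1$ by $\phi=\Re(\Phi e^{i\vartheta})$. The real-linear
map that sends $\Phi e^{i\vartheta}$ to $\nabla\phi$ has determinant of modulus
$(n/r)|\Re(\Phi'/\Phi)|$. Therefore $|\nabla\phi|\ge s^{-C}|\Phi|$ in $U_0$.

In the core the residual is $\cN(\psi_0,\phi)=\Re(g(r)e^{i\vartheta})$, where $g$ is
supported in $[1-\frac1{2n},j_0-1]$ and $|g^{(m)}|\le s^{C_m}|\Phi|$. To write it as
a stress, take $\Sigma_0=e^{2i\theta}(a(r)e^{i\vartheta}+\bar b(r)e^{-i\vartheta})$.
A direct computation gives
$$
\cD\Sigma_0=-4r^{-2}\Im\Bigl(e^{i\vartheta}
\bigl(P_n(r\partial_r)a-P_{-n}(r\partial_r)b\bigr)\Bigr),
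$$
where $P_n(y)=(y+n)(y+n+2)$. The polynomials $P_n$ and $P_{-n}$ have no common root.
So $P_nQ_1-P_{-n}Q_2=1$ for some linear polynomials $Q_1,Q_2$, whose coefficients
are rational functions of $n$. Let $a$ and $b$ be the results of applying
$Q_1(r\partial_r)$ and $Q_2(r\partial_r)$ to $-ir^2g/4$. Then
$\cD\Sigma_0=\Re(ge^{i\vartheta})$, and $\Sigma_0$ is supported in the same annulus
as $g$. Thus \eqref{hyp} holds for $\psi_0,\phi,\Sigma_0$ in $U_0$, with $M=s^C$ and
$\delta=1$.

\emph{Step 3: exact solutions.} The sets $U_0,U_{j_0},\dots,U_{R+1}$ are pairwise
disjoint and contain no nodes. We apply Lemma~\ref{L:remove} in each of them, using
Remark~\ref{R:large} in $U_0$. This gives stream functions on $\Omega$,
$2\pi$-periodic in time, that solve $\cN=0$. The corresponding velocities are
$u=u_0+u_1+u_2$ and $w$, where $u_0=\nabla^\perp\psi_0$ and
$$
\supp u_1\subset U_0,\qquad|u_1|_6\le s^C,\qquad
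|u_2|_6\le L^Ce^{-s/40}\le L^{-10}.
$$
The field $w$ equals $\nabla^\perp\phi$ near the nodes and near the origin. Hence it
vanishes on $X$, and $w(t)\ne0$ for every $t$.

The term $(u_0\cdot\nabla)u_0$ is a gradient, and
$$
\|\Delta u_0\|_{L_2}^2=\|\nabla\omega_0\|_{L_2}^2\le s^C+Cs^2\log L .
$$
We also have $|u_0|_1\le L^2$ on $\Omega$ and $|u_0|_1\le s^C$ on $U_0$, and the
area of $U_0$ is at most $s^C$. Choose $\eta>0$ so small that
$\eta^2\|(w\cdot\nabla)w\|_{L_2}\le1$ for all $t$. Then the force \eqref{force}
belongs to $C^1(\mathbb R;H)$ and satisfies $\|f(t)\|_{L_2}\le s^{C_1}$ for an
absolute constant $C_1$. The fields $u^\pm=u\pm\eta w$ solve \eqref{NS} with this
force and coincide on $X$. The Grashof number is at most $L^2s^{C_1}$.

\emph{Step 4: scaling.} Given a large $G$, put
$L=\lfloor G^{1/2}(\log G)^{-C_1}\rfloor$ and $C_0=C_1+23$. Rescale space and time
so that $\nu=1$ and the side of $\Omega$ is $L$. This does not change the Grashof
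number. The nodes are now at mutual distances at least
$\frac12(\log G)^{23}\ge s^{11}$, and $L^2s^{C_1}\le G$. So Steps 1--3 apply.

The difference $u^+-u^-$ is periodic in time and nonzero, so it does not tend to
zero. The upper bound in \eqref{main} follows by taking for $X$ the centers of the
squares. The lower bound is \eqref{JT}.
\end{proof}

\begin{remark}
The solutions $u^+$ and $u^-$ have the same force and produce the same nodal data.
No algorithm can therefore recover both from these data. Azouani, Olson and Titi
\cite{AOT} recover every solution from nodal values on a mesh of size
$c|\Omega|^{1/2}(G\log G)^{-1/2}$. By Theorem~\ref{T:main} this resolution is
optimal up to a power of $\log G$, among all methods that work for every
time-periodic force.
\end{remark}

\section{Concluding remarks}

For the forces covered by the theorem of Jones and Titi, the lattice of determining
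nodes has mesh $|\Omega|^{1/2}G^{-1/2}$, up to a power of $\log G$. The difference
between this length and Kraichnan's length is thus a property of the equations, and
not a loss in the estimates.

In Theorem~\ref{T:main} the nodes are given first and the force is adapted to them.
There is no conflict with \cite{FR} or \cite{KKZ}, where a small number of nodes or
functionals is selected for a fixed force. The difference of our two solutions is
concentrated near one small core. This is the extreme intermittency considered in
\cite{CD}, and the example says nothing against the computations in \cite{GOT}.

We have not tried to optimize the power of the logarithm. The argument does not
cover time-independent forces, because both Lemma~\ref{L:step} and
Lemma~\ref{L:mode} use travelling waves. Nor does it cover the lowest Fourier modes
or volume elements, since our corrections preserve only pointwise constraints.

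\begin{thebibliography}{99}

\bibitem{AOT} A. Azouani, E. Olson and E.S. Titi, \emph{Continuous data assimilation
using general interpolant observables}, J. Nonlinear Sci. \textbf{24} (2014),
277--304.

\bibitem{CD} A. Cheskidov and M. Dai, \emph{The number of degrees of freedom for the
2D Navier--Stokes equation: a connection with Kraichnan's theory of turbulence},
arXiv:2112.11606.

\bibitem{CFT} P. Constantin, C. Foias and R. Temam, \emph{On the dimension of the
attractors in two-dimensional turbulence}, Physica D \textbf{30} (1988), 284--296.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, \emph{Dissipative continuous Euler
flows}, Invent. Math. \textbf{193} (2013), 377--407.

\bibitem{FP} C. Foias and G. Prodi, \emph{Sur le comportement global des solutions
non-stationnaires des \'equations de Navier--Stokes en dimension 2}, Rend. Sem. Mat.
Univ. Padova \textbf{39} (1967), 1--34.

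\bibitem{FT} C. Foias and R. Temam, \emph{Determination of the solutions of the
Navier--Stokes equations by a set of nodal values}, Math. Comp. \textbf{43} (1984),
117--133.

\bibitem{FSS} U. Frisch, Z.S. She and P.L. Sulem, \emph{Large-scale flow driven by
the anisotropic kinetic alpha effect}, Physica D \textbf{28} (1987), 382--392.

\bibitem{FR} P.K. Friz and J.C. Robinson, \emph{Parametrising the attractor of the
two-dimensional Navier--Stokes equations with a finite number of nodal values},
Physica D \textbf{148} (2001), 201--220.

\bibitem{GOT} M. Gesho, E. Olson and E.S. Titi, \emph{A computational study of a
data assimilation algorithm for the two-dimensional Navier--Stokes equations},
Commun. Comput. Phys. \textbf{19} (2016), 1094--1110.

\bibitem{H} L. H\"ormander, \emph{Non-uniqueness for the Cauchy problem}, Lecture
Notes in Math. \textbf{459}, Springer, 1975, 36--72.

\bibitem{IT06} A.A. Ilyin and E.S. Titi, \emph{Sharp estimates for the number of
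degrees of freedom for the damped-driven 2-D Navier--Stokes equations}, J. Nonlinear
Sci. \textbf{16} (2006), 233--253.

\bibitem{IT07} A.A. Ilyin and E.S. Titi, \emph{On the domain of analyticity and
small scales for the solutions of the damped-driven 2D Navier--Stokes equations},
Dyn. Partial Differ. Equ. \textbf{4} (2007), 111--127.

\bibitem{JT} D.A. Jones and E.S. Titi, \emph{Upper bounds on the number of
determining modes, nodes, and volume elements for the Navier--Stokes equations},
Indiana Univ. Math. J. \textbf{42} (1993), 875--887.

\bibitem{KKZ} V. Kalantarov, A. Kostianko and S. Zelik, \emph{Determining
functionals and finite-dimensional reduction for dissipative PDEs revisited},
arXiv:2111.04125.

\bibitem{Ka} A. K\"all\'en, \emph{Isometric embedding of a smooth compact manifold
with a metric of low regularity}, Ark. Mat. \textbf{16} (1978), 29--50.

\bibitem{Kr} R.H. Kraichnan, \emph{Inertial ranges in two-dimensional turbulence},
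Phys. Fluids \textbf{10} (1967), 1417--1423.

\bibitem{Kuk} I. Kukavica, \emph{On the dissipative scale for the Navier--Stokes
equation}, Indiana Univ. Math. J. \textbf{47} (1998), 1129--1154.

\bibitem{Liu} V.X. Liu, \emph{A sharp lower bound for the Hausdorff dimension of the
global attractors of the 2D Navier--Stokes equations}, Comm. Math. Phys.
\textbf{158} (1993), 327--339.

\bibitem{M} V.Z. Meshkov, \emph{On the possible rate of decay at infinity of
solutions of second order partial differential equations}, Math. USSR-Sb.
\textbf{72} (1992), 343--361.

\bibitem{N} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. \textbf{60}
(1954), 383--396.

\bibitem{WW} E.T. Whittaker and G.N. Watson, \emph{A Course of Modern Analysis},
4th ed., Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
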